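\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{mainthm}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\CGr}{\mathrm{CGr}}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\V}{\mathbb V}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
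\newcommand{\CC}{\mathcal C}
\newcommand{\NN}{\mathcal N}
\newcommand{\Sc}{\mathcal S}
\newcommand{\A}{\mathsf A}
\newcommand{\h}{\mathfrak h}
\newcommand{\tm}{\mathfrak t}
\newcommand{\Sy}{\mathfrak S}

\title{\textbf{The generalized Franchetta conjecture for powers of double EPW varieties and in dimensions 12, 22 and 28}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that generically defined cycles of every codimension inject into cohomology on the fifth power of a double EPW sextic and on the third power of a double EPW cube. We also prove the generalized Franchetta conjecture for the locally complete families of hyper-K\"ahler varieties of dimensions $12$, $22$ and $28$ constructed by Perry--Pertusi--Zhao. This extends a theorem of Fu--Laterveer--Mazzanti--Vial.

These results follow from the Franchetta property for the eleventh power, and for partially symmetric powers up to the twenty-first, of a Gushel--Mukai sixfold. The main new tool is a vanishing theorem for symmetric cycles supported on linearly dependent points. It comes from the intermediate Jacobians of nodal hyperplane sections.
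\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\subsection{The Franchetta property}
Consider a smooth projective family $\mathcal X\to S$ over a smooth irreducible complex variety or Deligne--Mumford stack. A class in the rational Chow ring of a fibre is \emph{generically defined} if it is the restriction of a class on $\mathcal X$. The family has the \emph{Franchetta property} if, on every fibre, a generically defined class that is homologically trivial is zero. We use the same words for classes of one given codimension.

\subsection{The Franchetta conjecture for hyper-K\"ahler varieties}
O'Grady \cite{OG13} asked whether universal polarized K3 surfaces have this property. Fu, Laterveer and Vial extended the question to higher dimensions.

\begin{conj}[\cite{FLV1}]\label{conj}
The universal family over the moduli stack of a locally complete family of polarized hyper-K\"ahler varieties has the Franchetta property.
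\end{conj}

\paragraph{Known cases.}
The conjecture holds for K3 surfaces of various low genera \cite{PSY,Lu}, for varieties of lines on cubic fourfolds \cite{FLV1}, for Lehn--Lehn--Sorger--van Straten eightfolds \cite{FLV2}, and for Debarre--Voisin fourfolds (see the references in \cite{FLMV}).

The work closest to ours is that of Fu, Laterveer, Mazzanti and Vial \cite[Theorem 1]{FLMV}. They prove the conjecture for double EPW sextics \cite{OG06} and double EPW cubes \cite{IKKR}; modulo algebraic equivalence this was due to Bolognesi and Laterveer \cite{BL}. They also treat the relative square of the family of double EPW sextics in codimension at most $4$, and its relative cube in codimension at most $2$. Their statements on sextics are made after a base change to a stack of Lagrangian subspaces. We work over the stacks of Conjecture~\ref{conj}.

\subsection{Main results}
A \emph{Gushel--Mukai (GM) sixfold} $W$ is a smooth quadric section of the cone in $\PP^{10}$ over $\Gr(2,5)$. Its Kuznetsov component is a K3 category \cite{KP}. For very general $W$, the numerical Grothendieck group of this category has an orthogonal basis $\lambda_1,\lambda_2$ with $\lambda_i^2=2$.

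Let $a,b$ be coprime integers and put $n=a^2+b^2+1$. By Perry, Pertusi and Zhao \cite[Theorems 1.5 and 1.7]{PPZ}, the stable objects of class $a\lambda_1+b\lambda_2$ form a hyper-K\"ahler variety of $\mathrm{K3}^{[n]}$-type, with a polarization of square $2(n-1)$ and divisibility $n-1$. Let $\MM_{a,b}$ be the corresponding $20$-dimensional component of the moduli stack. For $n=2$ and $n=3$ there is only one component with these invariants \cite{Apo}. Its general member is a double EPW sextic, respectively a double EPW cube. The next values of the dimension $2n$ are $12,22,28,36$.

\begin{mainthm}\label{thm:main}\hfill
\begin{enumerate}[(i)]
\item For $r\le5$, the $r$-th relative power of the universal family of double EPW sextics has the Franchetta property.
\item For $r\le3$, the $r$-th relative power of the universal family of double EPW cubes has the Franchetta property.
\item Conjecture~\ref{conj} holds for the families over $\MM_{a,b}$ of relative dimension $12$, $22$ and $28$. In relative dimension $36$ it holds for zero-cycles.
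\end{enumerate}
\end{mainthm}

\paragraph{Gushel--Mukai sixfolds.}
Theorem~\ref{thm:main} is deduced from the following statement, which was known for $m\le3$ \cite[Theorem 4]{FLMV}.

\begin{mainthm}\label{thm:GM}
Let $W$ be a GM sixfold, viewed as a member of the family of all smooth quadric sections of the cone. Let $z\in\CH^*(W^m)$ be generically defined and homologically trivial. Then $z=0$ in each of the following cases:
\begin{enumerate}[(i)]
\item $m\le11$;
\item $m\le21$ and $z$ is invariant under the permutations of $m-5$ of the factors.
\end{enumerate}
\end{mainthm}

\begin{rmk}
Our approach points to the Franchetta property for $W^m$ for all $m\le21$, with no symmetry assumption. We do not prove this for $m\ge12$. In particular, the case of dimension $36$ remains incomplete; Remark~\ref{rmk:36} identifies the one missing motive. The Franchetta property for all $m$ would imply that the motive of $W$ is finite-dimensional in the sense of Kimura, which is not known.
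\end{rmk}

\subsection{Sketch of the proof}
Let $W$ be the generic GM sixfold, and let $\tau$ be the projector onto the non-Tate part $\tm$ of its motive. The aim is to show that cycles on $\tm^{\otimes m}$ are combinations of products of copies of $\tau$.

\smallskip\noindent\textbf{Step 1 (Reduction to sixfolds).} We use Markman's formula for the diagonal \cite{Mar} and B\"ulles' argument \cite{Bul}, as in \cite{FLV2,FLMV}. We keep track of the symmetry of the tensors that occur (Section~\ref{S:moduli}).

\smallskip\noindent\textbf{Step 2 (Supports).} The stratification argument of \cite{FLV1,FLV2} shows that cycles on $\tm^{\otimes m}$ are supported on tuples with the Cayley--Bacharach property for quadrics. Such a tuple spans a vector space of dimension at most $m/2$ (Section~\ref{S:CB}).

\smallskip\noindent\textbf{Step 3 (Symmetric cycles).} A symmetric cycle supported on $r+1\le11$ linearly dependent points is a sum of terms with a factor $\tau$ (Theorem~\ref{thm:sym}). The reason is that the points lie on a limit of hyperplane sections with $10-r$ nodes. The intermediate Jacobian of such a section has abelian part of dimension at most $r$, and hard Lefschetz applies to it. This step was suggested by Voisin's treatment of zero-cycles that move in their rational equivalence class on a K3 surface \cite{Voi}.

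\smallskip\noindent\textbf{Step 4 (At most ten points).} We classify the remaining Cayley--Bacharach tuples for $m\le10$. Some are governed by collinear points on the EPW sextic (Section~\ref{S:lines}). The others form three strata on whose Chow groups the symmetric group acts trivially, so that Step 3 applies (Section~\ref{S:ten}).

\subsubsection*{Conventions}
Chow groups and Chow motives have rational coefficients, and schemes are of finite type over a field. Push-forward along a proper surjection is then surjective, and pull-back along a field extension is injective. The latter is bijective for a purely transcendental extension. We write $X^n_{/S}$ for the $n$-th fibre power of $X$ over $S$, and $\Sym(z)$ for the average of a cycle $z$ under permutation of the factors.

\section{Preliminaries}

\subsection{The generic Gushel--Mukai sixfold}
Fix a complex vector space $V_5$ of dimension $5$. Put $\V=\bigwedge^2V_5$ and $\Gr=\Gr(2,V_5)\subset\PP(\V)$. Let $\CGr\subset\PP(\V\oplus\C)$ be the cone over $\Gr$, with vertex $O$, and let $P=\CGr\smallsetminus\{O\}$. This is a line bundle over $\Gr$. For $x\in P$, let $L_x\subset V_5$ be the corresponding two-dimensional subspace.

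Let $B$ be the vector space of quadratic forms on $\V\oplus\C$, and let $k=\C(B)$. From now on, $W$ is the GM sixfold over $k$ cut out by the generic form. After completing the square,
\[
W=\{[v:y]\in\CGr\mid y^2=Q(v)\}.
\]
Here $Q$ is the generic quadratic form on $\V$, and $k$ is purely transcendental over the field $\C(Q)$ generated by its coefficients. Let $h$ be the hyperplane class and $\iota$ the involution $y\mapsto-y$. Put
\[
\tau=\tfrac12(\Delta_W-\Gamma_\iota),\qquad \tm=(W,\tau),\qquad\text{so that}\qquad \h(W)=\h(\Gr)\oplus\tm .
\]
The realization of $\tm$ is the vanishing cohomology $H^6_{\rm van}(W)$, of dimension $22$.

The letter $\Omega$ denotes an algebraically closed extension of $k$ that is abstractly isomorphic to $\C$. Under such an isomorphism, $W_\Omega$ becomes a complex GM sixfold with algebraically independent coefficients. This is how we apply Hodge theory.

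We say that a motive over $k$ has the \emph{Franchetta property} if its Chow groups inject into its cohomology. Suppose that a family over a stack $\MM$ is pulled back along a dominant morphism from an open subset of $B$. If the motive of the generic fibre has the Franchetta property, then so does the family over $\MM$, by spreading out and specialization \cite[Lemmas 2.2 and 2.3]{FLMV}.

\begin{defn}
Let $S$ be a $k$-scheme and $z\in\CH_*(S\times W^m)$. Let $\iota_i$ act on the $i$-th copy of $W$, and put
\[
z^-=\prod_{i=1}^m\frac{1-\iota_i}{2}\,z,\qquad \A_m=\CH_*(W^m)^-=\CH^*(\tm^{\otimes m}).
\]
The class $z$ is \emph{negligible} if $z^-$ is a sum of exterior products $\tau_{ij}\times z_{ij}$. Here $\tau_{ij}$ is $\tau$ placed in the factors $i,j$, and $z_{ij}\in\CH_*(S\times W^{m-2})^-$. A closed subset $T\subset W^m$ is \emph{negligible} if, for every $S$, every class supported on $S\times T$ is negligible.
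\end{defn}

If $T$ is negligible, then so is $T\times W^j$.

\subsection{Planes and quadrics}
For $u\in\PP^4=\PP(V_5)$, put $E_u=u\wedge V_5\subset\V$. These spaces form a bundle $E\cong T_{\PP^4}(-2)$ with $\det E=\OO(-3)$. The quadric threefolds
\[
\mathcal Q_u=\{x\in W\mid u\subset L_x\}=\{y^2=Q|_{E_u}\}
\]
form a fibration $\mathcal Q\to\PP^4$. Let $F$ be the scheme of planes in its fibres, called \emph{$\sigma$-planes}, and let $\mathcal P\subset F\times W$ be the universal plane. We use the following known results.

\begin{enumerate}[({F}1)]
\item We have $\tau\cdot p_1^*c=0$ for every $c\in\CH^{>0}(\Gr)$. This is the multiplicativity theorem of \cite[\S10]{FLMV} and \cite{Xu}.

\item On a complex GM sixfold, the cycle class map is injective in codimension $i\ne4$ \cite[\S4]{FM}. The period map of GM sixfolds is dominant \cite[\S5]{DK1}. Hence $\CH^i(W_\Omega)^-=0$ for $i\neq4$.

\item The form $Q|_{E_u}$ has corank at most $2$. It degenerates along an integral sextic $Z\subset\PP^4$, whose singular locus is the curve of corank $2$. The map $F\to Z$ factors as an \'etale-locally trivial $\PP^1$-bundle $F\to D$ followed by a double cover $f\colon D\to Z$. This cover is branched over $\operatorname{Sing}Z$, and its involution is induced by $\iota$. The threefold $D$ is a smooth hyperplane section of a double EPW sextic, and $\mathcal P$ identifies $H^6_{\rm van}(W)(2)$ with the primitive part of $H^2(D)$ \cite[\S\S2, 4, 5]{DK1}. In particular $\Pic(D_\Omega)$ is generated by $\OO_D(1)$. Finally, by \cite[\S3]{DK2},
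\[
f_*\OO_D=\OO_Z\oplus\mathcal R(-3),\qquad\mathcal R=\operatorname{coker}(Q\colon E\to E^\vee),
\]
with multiplication given by the adjugate of $Q|_E$.

\item On a smooth complex GM fivefold, the Abel--Jacobi map identifies the group of algebraically trivial $2$-cycles with the $10$-dimensional intermediate Jacobian \cite{Zho}. On a general GM fivefold, the $\sigma$-planes form a smooth connected curve \cite{DK3}.
\end{enumerate}

\begin{lem}\label{lem:bir}
Let $T$ be a $k$-variety. Then $\CH^i(T\times W)^-=0$ for $i\le3$, and $\CH^4(T\times W)^-$ injects into $\CH^4(W_{k(T)})$.
\end{lem}
\begin{proof}
Apply the localization sequence over the points of $T$, and use (F2).
\end{proof}

By this lemma and the projective bundle formula, $[\mathcal P]^-$ is the pull-back of a class
\[
e\in\CH^4(D\times W)^- ,\qquad\text{which satisfies}\qquad e\circ\iota=-e .
\]
We call a cycle on $S\times D^m$ negligible if its image under $e^{\otimes m}$ is negligible. Negligible closed subsets of $D^m$ are defined as before.

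\begin{lem}\label{lem:quadric}
Let $S$ be a $k$-scheme over $(\PP^4)^m$. Let $z\in\CH_*(S\times W^m)$ be supported on $S\times_{(\PP^4)^m}\mathcal Q^m$. Then $z^-=e^{\otimes m}_*z'$ for a cycle $z'$ on $S\times_{(\PP^4)^m}D^m$.
\end{lem}
\begin{proof}
Treating one factor at a time, we may assume $m=1$. Over any field, $\iota$ acts trivially on the Chow groups of a quadric threefold of rank $5$ or $3$. In rank $4$, the anti-invariant part is geometrically spanned by the difference of two planes. By localization over the points of $S$, the group $\CH_*(S\times_{\PP^4}\mathcal Q)^-$ is therefore spanned by the anti-invariant parts of the families of planes over subvarieties of $S\times_{\PP^4}F$.
\end{proof}

\section{Motives of moduli spaces of stable objects}\label{S:moduli}

\begin{prop}\label{prop:moduli}
Let $a,b$ be coprime and $n=a^2+b^2+1$. There is a dominant morphism from an open subset of $B$ to $\MM_{a,b}$ such that the generic fibre $M$ of the pulled-back family has the following properties.
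\begin{enumerate}[(i)]
\item Over $k$, the motive $\h(M)$ is a direct summand of a sum of Tate twists of motives $\Sym^s\tm\otimes\tm^{\otimes j}$ with $s+2j\le n$.
\item If $\Sym^s\tm$ has the Franchetta property for all $s\le n$, then the degree is injective on $\CH_0(M)$.
\end{enumerate}
\end{prop}

\subsection{Descent to the generic sixfold}
The sixfold $W$ has a model $W_0$ over $k_0=\overline{\Q}(B)$. A very general point of $B$ gives an embedding $k_0\subset\C$, for which $W_{0,\C}$ is the fibre over that point. Fix one of the stability conditions of \cite{PPZ} on its Kuznetsov component. The central charge is injective on $\langle\lambda_1,\lambda_2\rangle\otimes\mathbb R$, and stability is an open condition.

The group $\operatorname{Aut}(\C/k_0)$ acts on this category. It fixes $\lambda_1$ and $\lambda_2$, which come from $\Gr$. The following induction with Mukai's lemma is of a familiar kind; compare \cite{BB,FLM}.

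\begin{lem}
The group $\operatorname{Aut}(\C/k_0)$ preserves stable objects and their phases.
\end{lem}
\begin{proof}
Let $\mathcal E$ be stable of class $v$, so that $\dim\Ext^1(\mathcal E,\mathcal E)=v^2+2$. We use induction on $v^2$.

Suppose that $g\mathcal E$ is not stable. We claim that all its stable factors have square less than $v^2$. If $g\mathcal E$ is semistable, their classes are shorter positive multiples of $v$. Otherwise, let $v_i$ be the classes of its Harder--Narasimhan factors. Mukai's lemma \cite[\S2]{BB} bounds the sum of the dimensions of their $\Ext^1$-spaces by that of $g\mathcal E$. Thus $\sum(v_i^2+2)\le v^2+2$, and the claim follows. By induction, $g^{-1}$ preserves these stable factors and their phases. This contradicts the stability of $\mathcal E$.

So $g\mathcal E$ is stable, and its phase differs from that of $\mathcal E$ by an even integer $d(g)$. Two stable objects of class $v$ with the same phase have exactly one nonzero odd $\Ext$-group, namely $\Ext^1$. Hence $d(g)$ does not depend on the stable object of class $v$, and it is additive in $g$. By openness, some such object is defined over a finite extension of $k_0$. It is fixed by a power of $g$, so $d(g)=0$.
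\end{proof}

Consider the stable objects of class $a\lambda_1+b\lambda_2$ and fixed phase. By the lemma, the open substack they form in the stack of complexes descends to $k_0$. It is a $\Gm$-gerbe over a smooth projective variety $M_0$, and it is split by a Severi--Brauer scheme over $M_0$. The ample generator of the geometric Picard group is Galois-invariant. Spreading out gives a morphism from an open subset of $B$ to $\MM_{a,b}$.

By \cite[Theorem 1.5]{PPZ}, the universal object identifies the variation of primitive second cohomology with $H^6_{\rm van}(2)$. So this morphism is dominant, by (F2). Put $M=M_0\otimes_{k_0}k$.

\subsection{Proof of Proposition~\ref{prop:moduli}}
Let $p\colon M'\to M$ be the Severi--Brauer scheme, and let $\mathcal E$ be the universal object on $M'\times W$. Markman's formula, in the form given in \cite[\S3.2]{FLMV}, reads
\[
(p\times p)^*\Delta_M=c_{2n}(\mathcal K),\qquad\mathcal K=-Rp_{13*}(p_{12}^*\mathcal E^\vee\otimes p_{23}^*\mathcal E).
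\]
It holds over $k_0$, and so over $k$, because it holds over $\C$. One recovers $\Delta_M$ by multiplying both factors by a class $\zeta$ with $p_*\zeta=1$ and pushing forward.

The $\iota$-invariant part of $\ch(\mathcal E)$ lies in $\CH^*(M')\otimes\CH^*(\Gr)$. By Lemma~\ref{lem:bir}, the anti-invariant part is $\sum_{i\ge1}\alpha_i$ with $\alpha_i\in\CH^{i+3}(M'\times W)^-$. By Grothendieck--Riemann--Roch and (F1), $\ch(\mathcal K)$ is a combination of exterior products and of the classes ${}^t\alpha_{i'}\circ\alpha_i$, which have codimension $i+i'$. Therefore $c_{2n}(\mathcal K)$ is a sum of terms
\[
(\beta\times\beta')\cdot\prod_{l=1}^m{}^t\alpha_{i'_l}\circ\alpha_{i_l},\qquad\sum_li_l+\sum_li'_l\le2n,
\]
with $\beta,\beta'\in\CH^*(M')$. Such a term factors through a twist of $\tm^{\otimes m}$. The two maps are given by the products of the $\alpha_{i_l}$, respectively of the $\alpha_{i'_l}$, on $M'\times W^m$.

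One of the two sums is at most $n$. Suppose that $s$ of its indices equal $1$ and $j$ are larger. Then $s+2j\le n$, and the corresponding product is symmetric in $s$ factors. This proves (i).

For (ii), apply such a term to $\zeta\cdot p^*z$, where $z$ is a zero-cycle of degree zero. By (F2), $\alpha_i$ vanishes over every closed point of $M'$ when $i\ge2$. So only the terms with all $i_l=1$ contribute. For these, the image of $z$ in $\tm^{\otimes m}$ is symmetric and homologically trivial, and $m\le n$. Hence it vanishes.\qed

\section{Generically defined cycles and Cayley--Bacharach tuples}\label{S:CB}

A tuple $(x_1,\dots,x_m)\in P^m$ is \emph{Cayley--Bacharach} (CB) if every quadric through $m-1$ of its entries contains the remaining one. Equivalently, there are representatives $w_i\in\V\oplus\C$ with
\[
w_1^2+\dots+w_m^2=0\quad\text{in }\Sym^2(\V\oplus\C).
\]
Let $U$ be their span. Evaluation at the $w_i$ identifies $U^\vee$ with a subspace $\Lambda\subset\C^m$ that is isotropic for the standard quadratic form. Hence
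\begin{equation}\label{eq:span}
\dim U\le m/2 .
\end{equation}
The case of equality is that of self-associated points; see \cite{EP}. Any tuple that fails to impose independent conditions on quadrics contains a CB subtuple.

Let $T\subset P^m$ be a locally closed complex subvariety on which the number of conditions imposed on quadrics is constant. The quadrics through its tuples form a vector bundle over $T$. The generic fibre of this bundle over $B$ is $T\cap W^m$. So there is a natural surjection
\begin{equation}\label{eq:surj}
\CH_*(T)\twoheadrightarrow\CH_*(T\cap W^m).
\end{equation}

Let $Y_j\subset P^m$ be the closed set of tuples imposing at most $j$ conditions. Let $Y_j'\subset Y_j$ be the closed set where some $m-1$ entries impose at most $j-1$ conditions. Then $Y_{j-1}\subset Y'_j$, and $T_j=Y_j\smallsetminus Y_j'$ consists of the CB tuples imposing exactly $j$ conditions.

\begin{prop}\label{prop:support}
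If $z\in\CH_*(W^m)$ is supported on $Y_j'$, then $z^-=(z')^-$ for some $z'$ supported on $Y_{j-1}$. Consequently, every element of $\A_m$ has the form $z^-$ with $z$ supported on the closure of the set of CB tuples.
\end{prop}
\begin{proof}
After a permutation, we may assume that $z$ is supported on $Y\times P$, where $Y\subset P^{m-1}$ is the set of tuples imposing at most $j-1$ conditions. Let $Y^\circ\subset Y$ be the open set where the number is exactly $j-1$. Then $T=(Y\times P)\smallsetminus Y_{j-1}$ is open in $Y^\circ\times P$. Its Chow groups are therefore spanned by exterior products with classes $c\in\CH^*(\Gr)$.

By \eqref{eq:surj}, $z$ agrees on $T\cap W^m$ with a sum of classes $z_c\times c|_W$, where $z_c$ is supported on $Y$. These classes are $\iota_m$-invariant, and the difference is supported on $Y_{j-1}$. The last assertion follows by descending induction on $j$.
\end{proof}

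\begin{cor}\label{cor:small}
We have $\A_2=\Q\tau$, and $\A_m=0$ for odd $m$.
\end{cor}
\begin{proof}
The CB pairs form the diagonal. By \eqref{eq:surj}, $\A_2$ is spanned by the classes $\tau\cdot p_1^*c$ with $c\in\CH^*(\Gr)$. Now use (F1).

The group $\CH_*(W^m)$ is a quotient of the Chow group of the complex scheme
\[
\{(Q,[v_1:y_1],\dots,[v_m:y_m])\mid y_i^2=Q(v_i)\ \text{for all }i\}.
\]
The group $\Gm$ acts on this scheme by $(Q,y_i)\mapsto(s^2Q,sy_i)$, and it acts trivially on its Chow groups. The element $s=-1$ is $\iota_1\cdots\iota_m$, which acts on $\A_m$ by $(-1)^m$.
\end{proof}

\section{Symmetric cycles on linearly dependent points}\label{S:sym}

This section proves the following theorem.

\begin{thm}\label{thm:sym}
Let $1\le r\le10$, and let $S$ be a $k$-scheme. Suppose that $z\in\CH_*(S\times W^{r+1})$ is supported on the tuples that are linearly dependent in $\PP^{10}$. Then $\Sym(z)$ is negligible.
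\end{thm}

\subsection{Curves of planes in hyperplane sections}
Let $G\cong\PP^{10}_k$ be the space of hyperplanes, with hyperplane class $\xi$. The pairs $(\Pi,H)\in F\times G$ with $\Pi\subset H$ form a $\PP^7$-bundle over $F$. Let $\CC\subset D\times G$ be its image, and let $C_H\subset D$ be the fibre of $\CC$ over $H$. By (F4), $\CC$ is an integral variety of dimension $11$ that dominates $G$.

\begin{lem}\label{lem:curves}
For every $H\in G(\Omega)$, the fibre $C_H$ is connected and of pure dimension $1$.
\end{lem}
\begin{proof}
Connectedness follows from (F4) and Zariski's connectedness theorem. It remains to exclude an integral surface $\Sigma\subset C_H$.

Write $H=\{cy=\ell(v)\}$. The discriminant of the quadrics $\mathcal Q_u\cap H$ is the bordered determinant
\[
\delta=c^2\det(Q|_E)-\operatorname{adj}(Q|_E)(\ell,\ell),
\]
a sextic form on $\PP^4$. Where $H$ contains a plane of $\mathcal Q_u$, the bordered matrix has corank at least $2$. So $\delta$ is singular along $f(\Sigma)$. If $\ell=0$, this contradicts (F3).

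Suppose $\ell\ne0$. The resolution of $\mathcal R$ in (F3) shows that $\OO_D(d)$ has no nonzero anti-invariant section for $d\le2$. It also shows that $\ell\in H^0(E^\vee)$ defines a nonzero anti-invariant section $s$ of $\OO_D(3)$. Up to a nonzero constant, $f^*\delta=s^2$.

The divisor of $s$ is integral. Otherwise $s$ would be a product of sections of $\OO_D(1)$ and $\OO_D(2)$, and these are invariant. Hence this divisor is $\Sigma$. Each partial derivative of $\delta$ therefore pulls back to $s$ times an anti-invariant section of $\OO_D(2)$, which must be zero. A quintic vanishing on $Z$ is zero, so $\delta=0$. This contradicts $s\neq0$.
\end{proof}

Let $J_H$ be the product of the Jacobians of the normalized components of $C_H$. The correspondence $e$ induces a homomorphism $J_H(\Omega)\to\CH_2(W_\Omega)^-$. Let $K_H$ be the largest abelian subvariety in its kernel, and put
\[
g(H)=\dim J_H/K_H .
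\]
Since $\Omega$ is a universal domain, the formation of $K_H$ commutes with field extensions. Thus $g$ is a function on the points of the scheme $G$.

\begin{lem}\label{lem:limit}
Let $\Spec\Omega[[t]]\to G$ be a $k$-morphism, with closed point $H_0$ and geometric generic point $H$. Then $g(H_0)$ is at most the dimension of the abelian part of the semistable reduction of $J_H/K_H$. In particular $g(H_0)\le g(H)$.
\end{lem}
\begin{proof}
After a finite base change, the normalization of $C_H$ has a semistable model $\mathcal D$ mapping to $\CC$, and $K_H$ is defined over $\Omega((t))$. By Lemma~\ref{lem:curves} and Chevalley's criterion, $\CC\to G$ is universally open. So the special fibre $\mathcal D_0$ surjects onto $C_{H_0}$. The Jacobian $J_0$ of the normalization of $\mathcal D_0$ then surjects onto $J_{H_0}$, compatibly with $e$.

Let $\mathcal K$ be the identity component of the N\'eron model of $K_H$. It maps to $\Pic^0(\mathcal D)$. The image of its special fibre in $J_0$ has codimension equal to the dimension in the statement. Every $\Omega$-point of this special fibre lifts to a section of $\mathcal K$. By specialization of cycles, it is killed by $e$.
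\end{proof}

\subsection{Nodal hyperplane sections}

\begin{prop}\label{prop:nodal}
For $1\le r\le10$ there is a closed subset $G_r\subset G$ of dimension at least $r$ on which $g\le r$.
\end{prop}
\begin{proof}
Put $d=10-r$. The hyperplane $y=\ell(v)$ cuts out the hypersurface $\{Q-\ell^2=0\}$ of $\Gr$. Consider those $\ell$ for which this hypersurface has only ordinary nodes as singularities, and $d$ of the nodes are linearly independent. Let $G_r$ be the closure of this constructible set.

\smallskip\noindent\emph{Step 1: an example.} Let $x_{ij}$ be the Pl\"ucker coordinates. Let $Q_0$ be a general combination of the monomials $x_{ij}x_{pq}$ with $\{i,j\}\cap\{p,q\}=\varnothing$. We show that its zero locus in $\Gr$ has only nodes, and that the ten coordinate points are among them.

By Bertini's theorem, we need only inspect the base locus. There the pairs $ij$ with $x_{ij}\ne0$ form a star or a triangle. We work in the chart $x_{12}=1$, with coordinates $x_{1p},x_{2p}$ for $p=3,4,5$.
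\begin{itemize}
\item At the origin, the quadratic part of $Q_0$ is a general form $\sum_{p\ne q}c_{pq}x_{1p}x_{2q}$. It is nondegenerate.
\item The strata of a star with two edges, a star with three edges and a triangle have dimensions $1,2,2$. On them, the differentials of the monomials span spaces of dimension at least $2,3,4$ respectively. So there is no singular point on these strata.
\item The stratum of a star with four edges is open in a $\PP^3$. On it, the differentials generate the conormal bundle. So $dQ_0$ has only simple zeros there, and these are nodes.
\end{itemize}

\noindent\emph{Step 2: the dimension.} Choose $d$ coordinate points $p_i$. Near $Q_0$, the forms for which these $d$ nodes persist make up a smooth germ of codimension $d$. Its tangent space is the space of forms vanishing at the $p_i$. If $\ell$ vanishes at no $p_i$, this space is transverse to $\ell\cdot\V^\vee$. So the map $(Q',\ell)\mapsto Q'+\ell^2$, with $Q'$ in the germ, is a submersion with fibres of dimension $r$. Hence $\dim G_r\ge r$ for the generic form $Q$.

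\smallskip\noindent\emph{Step 3: the bound on $g$.} By Lemma~\ref{lem:limit}, it suffices to treat a nodal section $H_0$ as above, with independent nodes $p_1,\dots,p_d$. Identify $\Omega$ with $\C$, and take a general line through $H_0$ in $G$. It gives smooth fivefolds $\{Q_t=0\}\subset\Gr$. By (F4), the abelian variety $J_H/K_H$ at its generic point is isogenous to a factor of the intermediate Jacobian.

By the Picard--Lefschetz formula, the toric rank of the reduction of the intermediate Jacobian is the dimension of the span of the vanishing cycles. By Lemma~\ref{lem:limit}, it is enough to show that the vanishing cycles $\gamma_1,\dots,\gamma_d$ of $p_1,\dots,p_d$ are linearly independent.

We use residues, as in \cite{Sch}. Let $\omega$ generate $H^0(\Gr,K_{\Gr}(5))$, and let $\lambda\in\V^\vee$. For the node $\sum_{j=1}^6z_j^2=t$, the integral of the residue of $\phi\,dz/(\sum z_j^2-t)$ over the vanishing cycle is $\kappa\phi(0)t^2+O(t^3)$, with $\kappa\neq0$. Differentiating twice gives
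\[
\lim_{t\to0}\int_{\gamma_i}\operatorname{Res}\frac{\lambda\,\omega}{Q_t^3}=\kappa_i\,\lambda(p_i),\qquad\kappa_i\ne0 .
\]
The $p_i$ are linearly independent, so the $\gamma_i$ are too.
\end{proof}

\subsection{Hard Lefschetz along the fibres}

\begin{prop}\label{prop:HL}
Let $r\ge1$ and $n=r+1$. Let $G'\subset G$ be a closed subset on which $g\le r$, and put $\CC'=\CC\times_GG'$. For every $S$ and every cycle $z$ on $S\times(\CC')^n_{/G'}$, the image of $\Sym(z)$ in $S\times D^n$ is negligible.
\end{prop}
\begin{proof}
By Noetherian induction, we may assume that $G'$ is integral and that the statement holds for its proper closed subsets. Choose a finite extension $k'$ of $k(G')$ over which all the objects below are defined, and a smooth projective model $T\to G'$ of $k'$. Let $H$ be the generic point of $T$. Let $C=\coprod C_\alpha$ be the normalization of $C_H$.

Every cycle $z$ lifts to the base change to $T$. By the induction hypothesis, the class of $\Sym(e^{\otimes n}_*z)$ modulo negligible classes depends only on the restriction of the lift to the generic fibre. We obtain an $\Sy_n$-invariant linear map
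\[
\Psi\colon\CH_*(S_{k'}\times C^n)\longrightarrow\CH_*(S\times W^n)^-/\{\text{negligible classes}\},
\]
and we must show that $\Psi=0$.

\smallskip\noindent\emph{Step 1: a projector.} The refined pull-back of $[\CC]$ to $H$ is $\sum m_\alpha[C_\alpha]$, with all $m_\alpha>0$ by Lemma~\ref{lem:curves}. Its intersection with $\OO_D(1)$ is a zero-cycle of positive degree. The class of this zero-cycle on $D$ is defined over $k$, so $e$ kills it, because $\A_1=0$. Since $C_H$ is connected, it follows that $e_*(x)\in e_*(J_H\otimes\Q)$ for every point $x$ of $C$.

We may therefore choose zero-cycles $o_\alpha$ on $C$ with $e_*o_\alpha=0$, of degree $1$ on $C_\alpha$ and of degree $0$ on the other components. Put
\[
\pi_0=\sum C_\alpha\times o_\alpha,\qquad\pi_1=\Delta_C-\pi_0-{}^t\pi_0 .
\]
The endomorphism algebra of $(C,\pi_1)$ is $\operatorname{End}(J_H)\otimes\Q$. Choose in it an idempotent $\pi$ with kernel $K_H$. Then $e\circ(\Delta_C-\pi)$ kills the generic points of $C$.

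\smallskip\noindent\emph{Step 2: $\Psi=\Psi\circ\pi^{\otimes n}$.} Let $\mathcal D$ be a smooth projective model of $C$ over $k$, with a morphism to $\CC\times_GT$. Extend $\Delta_C-\pi$ to a cycle $\rho$ on $\mathcal D\times_T\mathcal D$. By Lemma~\ref{lem:bir}, $e\circ\rho=0$ in $\CH^4(\mathcal D\times W)$.

As $\mathcal D$ is smooth, $\rho$ acts by refined intersection on any one factor of $S\times\mathcal D^n_{/T}$. This action restricts to that of $\Delta_C-\pi$ on the generic fibre. After push-forward to $S\times\mathcal D^n$, it is the usual action of the correspondence $\rho$. So $\Psi$ kills the image of $\Delta_C-\pi$ acting on any one factor.

\smallskip\noindent\emph{Step 3: the diagonal.} Put $\delta=\sum m_\alpha\Delta_{C_\alpha}$. We claim that $\Psi(\delta\times z')=0$ for every cycle $z'$ on $S_{k'}\times C^{n-2}$.

Extend $z'$ to a cycle $\bar z'$ over $T$. Take its refined product with $[\CC]$ over the smooth variety $G$, and repeat the coordinate in $\CC$ twice. This extends the image of $\delta\times z'$. Since $G$ is a projective space, the refined product pushes forward in the absolute product to
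\[
\sum_j(\xi^j\cap[\CC])\times(\xi^{10-j}\cap\bar z').
\]
After applying $e^{\otimes n}$, the first factor of each term lies in $\A_2=\Q\tau$. This proves the claim.

\smallskip\noindent\emph{Step 4: conclusion.} We have $(C,\pi)\cong\h^1(A)$, where $A\subset J_H$ is the image of ${}^t\pi$. This abelian variety has dimension $g(H)<n$. Up to a nonzero scalar, $\theta=(\pi\otimes\pi)\delta$ is the restriction to $A$ of the polarization $\sum m_\alpha\Theta_\alpha$, where $\Theta_\alpha$ is the theta class of $C_\alpha$.

By K\"unnemann \cite{Kun1,Kun2}, the algebra $\h(A)$ is the symmetric algebra on $\h^1(A)$, and it satisfies hard Lefschetz. So multiplication by $\theta$ is a split surjection $\Sym^{n-2}\h^1(A)(-1)\to\Sym^n\h^1(A)$. Every class $\Sym(\pi^{\otimes n}z)$ thus has the form $\Sym(\pi^{\otimes n}(\delta\times z'))$. Steps 2 and 3 give $\Psi=0$.
\end{proof}

\subsection{From points to planes}
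Let $\mathcal H\subset W\times G$ be the universal hyperplane section. It is a $\PP^9$-bundle $p\colon\mathcal H\to W$. Consider
\[
\Gamma=\{(x,\Pi,H)\mid x\in\Pi\subset H\}
\]
as a correspondence from $\mathcal H$ to $D$.

\begin{lem}\label{lem:transfer}
We have $e\circ\Gamma=c\,(p\times\mathrm{id})^*\tau$ in $\CH^6(\mathcal H\times W)$ for some $c\ne0$.
\end{lem}
\begin{proof}
By Corollary~\ref{cor:small}, the classes on $W\times W$ that are anti-invariant in the second factor are the multiples of $\tau$. The projective bundle formula then gives the equality for some $c\in\Q$.

Let $\mathcal U$ be the tautological rank-three bundle on $F$. In $\mathcal P\times_W\mathcal H$, the variety $\Gamma$ is the zero locus of a regular section of $(\mathcal U/\OO(-h))^\vee\otimes\OO(\xi)$. The coefficient of $\xi^0$ in its class is $c_2(\mathcal U^\vee)$ modulo $h$. The multiples of $h$ contribute nothing, by the first paragraph and (F1). Hence
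\[
c\,\tau=[\mathcal P]^-\circ c_2(\mathcal U^\vee)\circ{}^t[\mathcal P].
\]
Let $\eta$ generate $H^{4,2}(W)$. By (F3), it corresponds to a nonzero holomorphic two-form $\sigma$ on $D$. We obtain $c\int_W\eta\bar\eta=\int_D\beta\,\sigma\bar\sigma$, where $\beta\in\CH^1(D)$ is the push-forward of $c_2(\mathcal U^\vee)$.

The class $c_2(\mathcal U^\vee)$ is represented by the surface of planes contained in some member of a general pencil of hyperplanes. The curves $C_H$ move in such a pencil, since no point of $D$ lies on all $C_H$. So this surface maps onto a surface in $D$, and $\beta$ is nonzero and effective. It is ample by (F3). The Hodge--Riemann relations give $c\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
The hyperplanes through $r+1$ linearly dependent points form a linear subspace of $G$ of codimension at most $r$. It meets $G_r$. So $z$ lifts to a cycle on $S\times\mathcal H^{r+1}_{/G}$ that lies over $G_r$.

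Apply $\Gamma$ to each factor. The correspondence $\Gamma$ preserves $H$, and $\mathcal H$ is smooth. So the result comes from a cycle $z'$ on $S\times\CC^{r+1}_{/G}$ that again lies over $G_r$. Lemma~\ref{lem:transfer} gives $e^{\otimes(r+1)}_*z'=c^{r+1}z^-$. We conclude by Propositions~\ref{prop:nodal} and~\ref{prop:HL}.
\end{proof}

\subsection{Negligible configurations}
Let $\NN_m\subset P^m$ be the closed set of tuples satisfying at least one of the following conditions:
\begin{enumerate}[(a)]
\item two of the spaces $L_{x_i}$ are equal;
\item three of the spaces $L_{x_i}$ contain a common nonzero vector;
\item five of the points $x_i$ lie in a plane.
\end{enumerate}
Three collinear points of $P$ satisfy (a) or (b). Indeed, $\CGr$ is cut out by quadrics, so if the points are distinct it contains their line.

\begin{cor}\label{cor:negl}
The small diagonal of $D^3$ is negligible, and so is $\NN_m\cap W^m$.
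\end{cor}
\begin{proof}
For a point of $D$, the hyperplanes $H$ such that $C_H$ contains it form a one-parameter family of distinct spaces $\PP^7$. This closed set has dimension $8$, so it meets $G_2$. Any cycle on $S\times D$ therefore lifts to $S\times(\CC\times_GG_2)$. Its image under the diagonal map is symmetric, and Proposition~\ref{prop:HL} gives the first assertion.

The locus (a) in $W^2$ is $\Delta_W\cup\Gamma_\iota$. It is negligible by Theorem~\ref{thm:sym} with $r=1$. The locus (b) in $W^3$ is negligible by Lemma~\ref{lem:quadric}, because $D^3_{/Z}$ is the union of the translates of the small diagonal by the $\iota_i$.

Finally, take five coplanar points of $W$ that satisfy neither (a) nor (b). They lie on a unique conic, which is smooth. Their plane either lies in $W$ or meets $W$ in this conic. So these tuples form two strata. Each is open in the fifth fibre power of a family of planes or of smooth conics. After taking the product with $S$, its Chow groups are spanned by classes from the base times monomials in $h_1,\dots,h_5$.

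A cycle supported on the locus (c) is thus a sum of a symmetric cycle supported on (c), multiples of the $h_i$, and cycles supported on (a) or (b). The first is negligible by Theorem~\ref{thm:sym} with $r=3$. The multiples of the $h_i$ have zero anti-invariant part, by (F1).
\end{proof}

\section{Collinear points on the EPW sextic}\label{S:lines}

Let $\Sc_m\subset P^m$ be the closed set of tuples for which some two-dimensional subspace $K\subset V_5$ meets every $L_{x_i}$ nontrivially.

\begin{prop}\label{prop:lines}
For $m=8$ and $m=10$, every class in $\CH_*(W^m)$ supported on $\Sc_m$ is negligible.
\end{prop}

\subsection{The Lagrangian description}
We use the description of EPW sextics by Lagrangian intersections \cite{OG06,DK2}, in the following form. In the symplectic space $\V\oplus\V^\vee$, the graph $A$ of $Q$ is the generic Lagrangian subspace. The spaces $\widehat E_u=E_u\oplus E_u^\perp$ are Lagrangian, and $A\cap\widehat E_u=\ker(Q|_{E_u})$.

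For $K\in\Gr$, let $I=\bigwedge^2K\oplus(K\wedge V_5)^\perp$. This four-dimensional space lies in $\widehat E_u$ for all $u\in\PP(K)$. After trivializing $\det K$, we have
\[
I^\perp/I=K\otimes N,\qquad\widehat E_u/I=u\otimes N,\qquad N=V_5/K\oplus(V_5/K)^\vee .
\]
The symplectic form on $K\otimes N$ is the product of the one on $K$ and the natural symmetric form on the six-dimensional space $N$.

Let $u_l\in\PP(K)$ be distinct points and $0\ne\alpha_l\in A\cap\widehat E_{u_l}$. Write $u_l\otimes\nu_l$ for the image of $\alpha_l$ in $K\otimes N$. Since $A$ is Lagrangian, the $\nu_l$ are pairwise orthogonal.

\begin{lem}\label{lem:nolines}
The sextic $Z_\Omega$ contains no line, and the vectors $\nu_l$ are always linearly independent.
\end{lem}
\begin{proof}
Suppose that, after rescaling, $\nu_0+\dots+\nu_j=0$ is a minimal relation, with $j\geq 0$. Then $\alpha_0,\dots,\alpha_j$ are linearly independent. For general $u\in K$, the vector $\sum\alpha_l/(u_l\wedge u)$ lies in $A\cap\widehat E_u$. So $\PP(K)\subset Z$. Conversely, if $\PP(K)\subset Z$, then any seven points of this line give such a relation.

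It therefore suffices to fix $K,u_0,\dots,u_j$ and to bound the set of Lagrangians with such a relation. The count is that for singular symmetric pencils; compare \cite{Wat}. The $\nu_l$ span an isotropic subspace of dimension $j$. Up to a common scalar, the $\alpha_l$ thus depend on $4(j+1)+6j-\binom{j+1}2-1$ parameters. The Lagrangians containing them have codimension $10(j+1)-\binom{j+1}2$. The difference is $7$, which exceeds $\dim\Gr=6$. So the generic $A$ has no such relation for any $K$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lines}}
Let $\mathcal I=\{(K,d)\in\Gr\times D\mid f(d)\in\PP(K)\}$. It is a $\PP^3$-bundle over $D$. By Lemma~\ref{lem:nolines} it is finite over $\Gr$, and hence flat.

For $2p+q=m$, put $n=p+q$ and define
\[
\varepsilon_{p,q}\colon\CH_*(\mathcal I^n_{/\Gr})\to\A_m
\]
as follows: forget $K$, repeat each of the first $p$ points twice, and apply $e^{\otimes m}$. We show by induction on $n$ that its image consists of negligible classes. By Lemma~\ref{lem:quadric}, the case $(p,q)=(0,m)$ gives the proposition.

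Put $u_l=f(d_l)$. A cycle on which some $d_l$ is fixed by $\iota$ has image zero, since $e\circ\iota=-e$. If $u_i=u_j$ on an integral cycle, we may assume $d_i=d_j$ after applying $\iota$. Its image is then negligible by induction if $i,j>p$, and by Corollary~\ref{cor:negl} otherwise.

So we may restrict to the open set $\mathcal I^\circ$ where the $u_l$ are distinct and of corank one. It is empty unless $n\le6$. The group $\{\pm1\}^n$ acts freely on it. Only the part of $\CH_*(\mathcal I^\circ)$ on which this group acts by the character $\chi(\epsilon)=\prod_{l>p}\epsilon_l$ contributes.

Let $X$ be the complex variety of tuples $(K,u_1,\dots,u_n,A)$ with the following properties: the $u_l\in\PP(K)$ are distinct, $A$ is Lagrangian, each $\alpha_l=A\cap\widehat E_{u_l}$ is one-dimensional, and the $\nu_l$ are independent. By Lemma~\ref{lem:nolines}, $\mathcal I^\circ/\{\pm1\}^n$ is the generic fibre of $X$ over the Lagrangian Grassmannian, with scalars extended to $k$.

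If $\alpha=A\cap\widehat E_u$ is one-dimensional, the pairing between $A/\alpha$ and $\widehat E_u/\alpha$ is perfect. It gives an isomorphism
\begin{equation}\label{eq:square}
\alpha^{\otimes2}\cong\det A\otimes\det\widehat E_u=\det A\otimes(\det E_u)^{\otimes2},
\end{equation}
where $\det\V$ has been trivialized. For the graph of $Q$, this is the discriminant of $Q$ on $E_u/\alpha$, up to sign. Its square roots are the two points of $D$ over $u$.

\smallskip\noindent\emph{Case $q=0$.} Choose first $K$, then the $u_l$, then successively the lines $\alpha_l\subset\widehat E_{u_l}$ orthogonal to the preceding ones, and finally $A$. The orthogonality conditions have constant rank, because the $\nu_l$ are independent. So $X$ is obtained from $\Gr$ by taking projective bundles, open subsets and a Lagrangian Grassmann bundle.

On the generic fibre, $A$ is constant, and \eqref{eq:square} expresses $c_1(\alpha_l)$ through the hyperplane class $\eta_l$ of $u_l$. Hence the invariant part of $\CH_*(\mathcal I^\circ)$ is spanned by the classes $\gamma\prod\eta_l^{a_l}$ with $\gamma\in\CH^*(\Gr)$. Such a class extends to a product, over $\Gr$, of classes on the $n$ factors $\mathcal I$. Under $e\otimes e$, each factor gives an element of
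\[
\CH_*(\Gr\times W^2)^-=\CH^*(\Gr)\otimes\Q\tau .
\]
So the image is negligible.

\smallskip\noindent\emph{Case $q>0$.} Here $(p,q)$ is $(3,2)$, $(2,4)$ or $(4,2)$. By \eqref{eq:square}, the line bundle
\[
(\det A)^{-q/2}\otimes\bigotimes_{l>p}(\alpha_l\otimes\det E_{u_l}^{-1})
\]
has trivialized square. It defines an \'etale double cover $\widetilde X\to X$ whose generic fibre is $\mathcal I^\circ/\ker\chi$. We show that $\widetilde X$ has no nonzero anti-invariant cycle class.

The $n\ge5$ vectors $\nu_l$ are independent and pairwise orthogonal in a space of dimension six. So at most one of them is isotropic. Stratify $X$ according to which one is, if any. It suffices to treat one stratum. On it, choose $i\le p<j$ such that $\nu_i$ and $\nu_j$ are anisotropic, and put $N'=\langle\nu_i,\nu_j\rangle$.

Let $X'$ parametrize a point of the stratum together with two further choices:
\begin{itemize}
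\item an isotropic line in $N'$, which identifies $\mathrm{SO}(N')$ with $\Gm$;
\item a subspace $R\subset I^\perp$ that contains $\alpha_i$ and $\alpha_j$ and maps isomorphically onto $K\otimes N'$.
\end{itemize}
Then $X'$ is an affine bundle over an \'etale double cover of the stratum. So pull-back to $\widetilde X\times_XX'$ is injective on the Chow groups of the part of $\widetilde X$ over the stratum.

The subspace $R$ is symplectic. Let $\Gm=\mathrm{SO}(N')$ act on $R=K\otimes N'$ in the natural way, and trivially on $R^\perp$. This action preserves each $\widehat E_u$ with $u\in\PP(K)$, and has determinant one on it. Moving $A$ therefore defines an action of $\Gm$ on $X'$, which lifts to $\widetilde X\times_XX'$.

We have $A=(\alpha_i\oplus\alpha_j)\oplus(A\cap R^\perp)$. So the element $-1$ fixes $A$ and acts trivially on $\det A$. It acts by $-1$ on $\alpha_i$ and $\alpha_j$, and by $1$ on the other $\alpha_l$. Since $i\le p<j$, it is the deck transformation of $\widetilde X\times_XX'\to X'$. But $\Gm$ acts trivially on Chow groups, so there is no nonzero anti-invariant class.\qed

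\section{Configurations of at most ten points}\label{S:ten}

\subsection{Classification}
For a CB tuple $x$ with span $U$, let $\Phi\colon U\to\V$ be the projection. We view $\Phi$ as a skew-symmetric $5\times5$ matrix of linear forms on $U$. Its Pfaffians are the restrictions of the five Pl\"ucker quadrics. Let $\Xi\subset\PP(U)$ be the base scheme of the quadrics through $x$.

The cases (R) and (E) below reflect the classical description of ten self-associated points in $\PP^4$; see \cite{EP}.

\begin{lem}\label{lem:class}
A CB tuple lies in $\NN_m$ if $m\le7$, and in $\NN_8\cup\Sc_8$ if $m=8$. A CB tuple of length $10$ outside $\NN_{10}\cup\Sc_{10}$ has $\dim U=5$, imposes exactly nine conditions, and is of one of the following types.
\begin{itemize}
\item[(Q)] $\Phi$ is injective, and $\Phi(U)$ is a nondegenerate hyperplane in $\bigwedge^2V_4$ for a four-dimensional subspace $V_4\subset V_5$.
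\item[(R)] The Pfaffians are independent, and $\Xi\subset\CGr$ is a rational normal quartic.
\item[(E)] The Pfaffians are independent, $\Phi$ is injective, $\CGr\cap\PP(U)$ is a curve, and $x$ is its scheme-theoretic intersection with a quadric.
\end{itemize}
\end{lem}
\begin{proof}
By \eqref{eq:span}, a CB tuple with $\dim U=1,2,3$ contains two equal, four collinear or six coplanar points respectively. So it lies in $\NN_m$. This settles $m\le7$.

Now let $m\in\{8,10\}$ and $x\notin\NN_m\cup\Sc_m$. By the first paragraph, any seven entries impose independent conditions on quadrics.

\smallskip\noindent\emph{Dependent Pfaffians.} In this case there is a nonzero $u\in V_5$ such that the image of $U$ in $\bigwedge^2(V_5/u)$ consists of decomposable vectors. Such a linear space lies in $u'\wedge(V_5/u)$ for some $u'$, or in $\bigwedge^2(V_4/u)$ for some $V_4\ni u$. In the first case $x\in\Sc_m$, with $K=\langle u,u'\rangle$.

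In the second case, each $L_{x_i}$ lies in $V_4$ or contains $u$. So at most two of the $\Phi(w_i)$ lie outside $\bigwedge^2V_4$. For a linear form $\lambda$ vanishing on $\bigwedge^2V_4$, the relation $\sum\lambda(\Phi(w_i))\,w_i=0$ has at most two terms, and so it has none. Thus $\Phi(U)\subset\bigwedge^2V_4$. Its orthogonal for the Pl\"ucker form contains no nonzero isotropic vector, because such a vector would give a subspace $K$ meeting every $L_{x_i}$. The orthogonal is therefore an anisotropic line. This forces $m=10$ and type (Q).

\smallskip\noindent\emph{The number of conditions.} Suppose that the Pfaffians are independent. Then $\dim U\neq4$, since seven independent points of $\PP^3$ lie on only three independent quadrics. So in all cases $m=10$, $\dim U=5$, and $\Lambda\subset\C^{10}$ is maximal isotropic.

A relation $\sum c_iw_i^2=0$ means that the diagonal matrix $c$ maps $\Lambda$ into $\Lambda^\perp=\Lambda$. The spectral projectors of $c$ then preserve $\Lambda$, so each level set of $c$ is a CB subtuple. Such a subtuple has at least eight entries. Hence $c$ is constant, and $x$ imposes nine conditions. It lies on six independent quadrics of $\PP(U)$.

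\smallskip\noindent\emph{Independent Pfaffians, with $\Xi$ finite.} Here $\Xi$ is a quadric section of $\CGr\cap\PP(U)$. The latter is then a curve of degree $5$, so $\Xi$ has length $10$ and equals $x$. If $O\in\PP(U)$, this curve is a union of at most five lines through $O$, and $x\in\NN_{10}$. So $\Phi$ is injective, and we have type (E).

\smallskip\noindent\emph{Independent Pfaffians, with $\Xi$ infinite.} We use a form of Castelnuovo's argument. Choose $[w]\in\Xi$ different from all the $x_i$, and write $w^2=\sum c_iw_i^2$. Let $\Lambda_1\subset\Lambda$ be the hyperplane of forms vanishing at $w$. Then $c\Lambda_1\subset\Lambda^\perp=\Lambda$. For a basis $\mu_1,\dots,\mu_4$ of $\Lambda_1$, the matrix of linear forms
\[
\begin{pmatrix}\mu_1&\mu_2&\mu_3&\mu_4\\c\mu_1&c\mu_2&c\mu_3&c\mu_4\end{pmatrix}
\]
has rank at most one at every $x_i$.

Suppose that $(c-t)\mu=0$ for some $t\in\C$ and some nonzero $\mu\in\Lambda_1$. We have $\sum\mu(w_i)w_i=0$, and no three of the points are collinear. So $\mu$ has at least four nonzero coordinates. The relation $w^2=\sum(c_i-t)w_i^2$ then has $j\le6$ terms on the right. By \eqref{eq:span}, these $j$ vectors and $w$ span a space of dimension at most $(j+1)/2$. For $j\le2$ this makes $[w]$ one of the $x_i$. For $j=3,4$ it gives three collinear entries, and for $j=5,6$ it gives five coplanar entries. All of these are excluded.

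So the matrix is $1$-generic, and its minors define a rational normal quartic \cite[Lecture~9]{Har}. These six minors span the quadrics through $x$. We have type (R).
\end{proof}

\subsection{The action of the symmetric group}
Let $T=T_9\smallsetminus(\NN_{10}\cup\Sc_{10})$. It is an open subset of $Y_9\subset P^{10}$.

\begin{lem}\label{lem:trivial}
The group $\Sy_{10}$ acts trivially on $\CH_*(T)$.
\end{lem}
\begin{proof}
The three types define locally closed $\Sy_{10}$-stable strata. Since the coefficients are rational, it suffices to treat the pieces of any stable stratification.

On $T$, the line of relations among the $w_i^2$ is isomorphic to each $\OO(-2h_i)$. So $h_1=\dots=h_{10}$. This class is invariant and nilpotent, so it also suffices to prove the statement modulo $h_1$.

\smallskip\noindent\emph{Type (R).} This stratum is open in the tenth fibre power of the universal rational normal quartic in $\CGr$. Its Chow groups are spanned by classes from the base times monomials in the $h_i$. These classes are invariant.

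\smallskip
For the other two types, let $\OG$ be one component of the variety of maximal isotropic subspaces of $\C^{10}$. Let $\widehat T$ be the variety of tuples $(w_i)$ over the stratum with $\sum w_i^2=0$ and $\Lambda\in\OG$. It is a $\Gm$-bundle, with Chern class $\pm h_1$, over a finite cover of the stratum. So $\CH_*(\widehat T)$ surjects onto the Chow group of the stratum modulo $h_1$.

This surjection is equivariant for the group of signed permutation matrices of determinant one. That group surjects onto $\Sy_{10}$. It lies in $\mathrm{SO}_{10}$, so it acts trivially on $\CH^*(\OG)$. It is therefore enough to cut $\widehat T$ into stable pieces whose Chow groups are pulled back from $\OG$.

A point of $\widehat T$ is a triple $(\Lambda,\Phi,y)$ with $\Phi\in\V\otimes\Lambda$ and $y\in\Lambda$. The coordinate $y$ ranges over a vector bundle, and we drop it. We use that pull-back along a torsor under a connected linear group is surjective on rational Chow groups \cite{Vis}.

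\smallskip\noindent\emph{Type (Q).} Let $V_4$ range over an affine cell of $\PP(V_5^\vee)$, and trivialize it there. Over the open subset of $\OG$ where the ten points impose nine conditions, the quadrics through them form a vector bundle. The map $\Phi\mapsto\Phi\wedge\Phi$ takes values in the open set of nondegenerate quadrics. The isometric embeddings of a nondegenerate five-dimensional space into $\bigwedge^2V_4$ form an $\mathrm{SO}_6$-torsor. So our piece is open in an $\mathrm{SO}_6$-torsor over the product of the cell with this open set, as required.

\smallskip\noindent\emph{Type (E).} The pairs $(\Lambda,\Phi)$ form a smooth variety of dimension $25+9+1=35$. Indeed, one chooses $\Phi(U)\in\Gr(5,\V)$, a reduced quadric section of the quintic curve, an ordering, and representatives $w_i$.

We claim that each nonempty fibre over $\OG$ is a free orbit of $\mathrm{GL}(V_5)/\{\pm1\}$. Let $\mathfrak a$ be the ideal of the curve. By \cite{BE}, it is perfect and is presented by the matrix $\Phi$. The sixth quadric through $x$ is a nonzerodivisor modulo $\mathfrak a$. So the linear syzygies among the six quadrics are spanned by the columns of $\Phi$. The span of the Pfaffians is the smallest space of quadrics in which these syzygies can be written. Hence $\Lambda$ determines $\mathfrak a$.

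Let $\Phi'$ be another matrix over $\Lambda$. After acting by $\mathrm{GL}(V_5)$, we may assume that it has the same Pfaffians as $\Phi$. Then $\Phi'=\Phi g$ for a constant matrix $g$, and skew-symmetry gives ${}^tg\,\Phi=\Phi g$. Thus ${}^tg$ induces an endomorphism of degree zero of the ideal $\mathfrak a$, and so it is a scalar. The same argument shows that the stabilizer of $\Phi$ is $\{\pm1\}$. This proves the claim.

A local slice to the orbits has dimension $10=\dim\OG$, and it maps injectively to $\OG$. It therefore maps biholomorphically onto an open set. So the map to $\OG$ is smooth, and it is a torsor under $\mathrm{GL}(V_5)/\{\pm1\}$ over an open subset.
\end{proof}

\begin{prop}\label{prop:ten}
For $m=4,6,8,10$, every class in $\CH_*(W^m)$ is negligible.
\end{prop}
\begin{proof}
We show by induction on $j$ that classes supported on $Y_j$ are negligible. By Proposition~\ref{prop:support}, the induction hypothesis covers classes supported on $Y_j'$. Unless $(m,j)=(10,9)$, the classes supported on $\overline T_j$ are negligible by Lemma~\ref{lem:class}, Corollary~\ref{cor:negl} and Proposition~\ref{prop:lines}.

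For $(m,j)=(10,9)$, the same results cover $Y_9\smallsetminus T$. Let $z$ be supported on $\overline T$. By Lemma~\ref{lem:trivial} and \eqref{eq:surj}, the class $z-\Sym(z)$ is supported on $\overline T\smallsetminus T$, so it is negligible. Any six entries of a tuple in $\overline T$ are linearly dependent. So $\Sym(z)$ is negligible by Theorem~\ref{thm:sym}.
\end{proof}

\section{Proofs of the main theorems}

\begin{thm}\label{thm:tensor}
The motive $\Sym^s\tm\otimes\tm^{\otimes j}$ has the Franchetta property if $s+j\le11$, and also if $s+j\le21$ and $j\le5$.
\end{thm}
\begin{proof}
Put $m=s+j$. By Corollary~\ref{cor:small}, we may assume that $m$ is even. Consider the products $\prod\tau_{ii'}$ over the partitions of $\{1,\dots,m\}$ into pairs. Their cohomology classes are linearly independent, by the second fundamental theorem for $\mathrm O_{22}$, since $m\le44$. It suffices to show that every $\Sy_s$-invariant $z\in\A_m$ is a combination of these products. For $m\le10$, this follows by induction from Corollary~\ref{cor:small} and Proposition~\ref{prop:ten}.

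Let $12\le m\le20$ and $s\ge m-5$. Put $r=m/2$, so that $r\le10$ and $s\ge r+1$. By Proposition~\ref{prop:support} and \eqref{eq:span}, $z$ is supported on tuples in which any $r+1$ entries are linearly dependent, up to taking the anti-invariant part. Theorem~\ref{thm:sym} gives $z=\sum\tau_{ii'}\times z_{ii'}$.

After averaging over $\Sy_s$, each $z_{ii'}\in\A_{m-2}$ is symmetric in at least $s-2\ge(m-2)-5$ factors. We conclude by induction on $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GM}]
The motive $\h(W)$ is the sum of $\tm$ and of Tate motives. So $\h(W^m)$ is a sum of twists of motives $\tm^{\otimes j}$ with $j\le m$. Its part that is symmetric in $m-5$ factors is a sum of twists of motives $\Sym^s\tm\otimes\tm^{\otimes j}$ with $j\le5$ and $s+j\le m$. Theorem~\ref{thm:tensor} gives the result for the generic sixfold, and specialization gives it for all of them.
\end{proof}

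\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M$ be as in Proposition~\ref{prop:moduli}, of dimension $2n$. Then $\h(M^r)$ is a direct summand of a sum of twists of motives $\tm^{\otimes m}$ with $m\le nr$. By Theorem~\ref{thm:tensor}, it has the Franchetta property when $nr\le11$. The cases $n=2$ and $n=3$ give (i) and (ii). The cases $n=6$ and $n=11$ give dimensions $12$ and $22$ in (iii).

For $n=14$, the summands $\Sym^s\tm\otimes\tm^{\otimes j}$ satisfy $s+2j\le14$. So either $s+j\le11$ or $j\le2$, and Theorem~\ref{thm:tensor} applies to all of them. For zero-cycles with $n=18$, use Proposition~\ref{prop:moduli}(ii) and Theorem~\ref{thm:tensor} with $j=0$.
\end{proof}

\begin{rmk}\label{rmk:36}
For $n=18$, the only summand in Proposition~\ref{prop:moduli}(i) that Theorem~\ref{thm:tensor} does not cover is $\Sym^6\tm\otimes\tm^{\otimes6}$. The Franchetta property for this motive would complete the proof of Conjecture~\ref{conj} in dimension $36$.
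\end{rmk}

\end{document}
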